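\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\wti}[1]{\widetilde{#1}}
\newcommand{\sss}{\par\medskip\noindent\refstepcounter{equation}{\bfseries(\theequation)}\ }

\begin{document}
\title[Forms of small degree and the essential skeleton]{Pluricanonical forms of small degree and the essential skeleton}
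\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over a complete discretely valued field. We study the degrees of the pluricanonical forms that are needed to recover the essential skeleton of $X$. For a curve of positive genus, with arbitrary reduction and in any residue characteristic, every degree $m\geq 2$ suffices, and the essential skeleton is the Kontsevich--Soibelman skeleton of a single $2$-canonical form. If the residue characteristic is zero and $X$ has a good minimal model, the degree needed for a face is bounded in terms of its codimension, independently of the dimension of $X$. The optimal degree is $2$ in codimension zero and $12$ in codimension one. In particular, a single $12$-canonical form cuts out the essential skeleton of a surface.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a complete discretely valued field with algebraically closed residue field $k$, and let $X$ be a smooth projective $K$-variety of non-negative Kodaira dimension. Musta\c{t}\u{a} and Nicaise \cite{MN} attached to each non-zero pluricanonical form $\omega$ on $X$ a weight function on the Berkovich space $X^{\mathrm{an}}$. Its locus of minimal values is the {\em Kontsevich--Soibelman skeleton} $\Sk(X,\omega)$, and the union of these loci is the {\em essential skeleton} $\Sk(X)$. For a curve $C$, Baker and Nicaise \cite[Theorem 3.3.13]{BN} proved that $\Sk(C)$ is the dual graph of the minimal $snc$-model with its rational tails removed. They showed that $2$-canonical forms are enough to recover it when $C$ has semi-stable reduction; for other curves, their proof uses a sufficiently divisible degree that depends on $C$. The purpose of this paper is to find the optimal degrees, for all curves and in higher dimension.

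\medskip

Section \ref{sec:curves} deals with curves, in any residue characteristic. Our first main result, Theorem \ref{thm:curves}, removes the hypothesis of semi-stable reduction: for every curve $C$ of positive genus and every $m\geq 2$, the skeleta of $m$-canonical forms cover $\Sk(C)$. If $m$ is even, then $\Sk(C)=\Sk(C,\omega)$ for a single $m$-canonical form $\omega$. The first statement fails for $m=1$, and the second fails for every odd $m$. The proof makes no base change, so it applies to wildly ramified curves.

In Sections \ref{sec:residues} and \ref{sec:faces} we assume that $k$ has characteristic zero and that $X$ has a good minimal model. Set $n=\dim X$. Our second main result, Theorem \ref{thm:small}, states that the faces of $\Sk(X)$ of dimension $n$ lie in the skeleton of one $2$-canonical form, and that the faces of dimension at least $n-1$ lie in the skeleton of one $12$-canonical form. We deduce that the essential skeleton of every surface of non-negative Kodaira dimension is the skeleton of a single $12$-canonical form (Theorem \ref{thm:surfaces}). The number $12$ is optimal. Our third main result, Theorem \ref{thm:general}, gives for every $c$ a degree $m_c$, {\em independent of $n$}, that works for all faces of dimension at least $n-c$. These theorems rest on Proposition \ref{prop:extension}, which computes the residues of pluricanonical forms along a minimal stratum exactly.

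Good minimal models exist for varieties of general type \cite{BCHM} and in dimension at most three. Their existence in general was announced in 2026 by OpenAI and by Hu, Ji and Liu; see \cite[\S1]{HLS}. For $c\geq 3$, Theorem \ref{thm:general} uses a bound on pluricanonical representations from the preprints \cite{OAa,HLS}, which we state as Theorem \ref{thm:characters}. None of our other results depends on these preprints. We do not determine the optimal $m_c$ for $c\geq 2$, and in positive residue characteristic we only treat curves.

\medskip

The relation between $\Sk(X)$ and minimal $dlt$-models is due to Nicaise and Xu \cite{NX}, and our main tool in higher dimension is Koll\'ar's theory of sources \cite{Ko13,Ko16}. The use of residues to bound indices goes back to Fujino \cite{Fu01}. Bounds that depend only on the dimension of a minimal stratum are known for indices and complements in small coregularity \cite{FMM,FFMP}, and for Iitaka fibrations and moduli denominators when the stratum dominates the base \cite[Corollary 1.2 and Theorem 1.6]{HLS}. In our situation the strata lie in the special fiber, and we need a form that does not vanish on a prescribed one. For weights of $1$-canonical forms on curves, see also \cite{KMW}.

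\subsection{Notation}
\sss We write $R$ for the valuation ring of $K$ and $t$ for a uniformizer. Varieties over $K$ are smooth, projective and geometrically connected. An $snc$-model is a regular flat projective $R$-model whose special fiber is a divisor with strict normal crossings. An $m$-canonical form on a $K$-variety $X$ is a non-zero element of $H^0(X,\omega_{X/K}^{\otimes m})$. For a $\Q$-divisor $G$, we denote by $\lfloor G\rfloor$, $\lceil G\rceil$ and $\{G\}$ its round-down, round-up and fractional part. We follow \cite{Ko13} for singularities of pairs. A contraction is a projective morphism $f$ of normal varieties with $f_*\cO=\cO$.

\section{The essential skeleton of a curve}\label{sec:curves}
\subsection{Kontsevich--Soibelman skeleta and base loci}
\sss \label{sss:KS} Let $X$ be a $K$-variety of dimension $n$ with an $snc$-model $\cX$. Write $\cX_k=\sum N_iE_i$ and $\cL=\omega_{\cX/R}(\cX_{k,\red})$. A {\em stratum} is an irreducible component $Z$ of an intersection of some of the $E_i$. It corresponds to a closed face $\sigma_Z$ of dimension $n-\dim Z$ of the Berkovich skeleton $\Sk(\cX)$.

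Let $\omega$ be an $m$-canonical form on $X$. Denote by $\nu_i$ its order along $E_i$ as a rational section of $\cL^{\otimes m}$, and set $\lambda(\omega)=\min_i\nu_i/N_i$. By \cite[4.5.5]{MN}, $\Sk(X,\omega)$ is the union of the faces $\sigma_Z$ such that $\nu_i=\lambda(\omega)N_i$ for all $E_i\supset Z$ and $Z$ is not contained in the closure of $\dv_X(\omega)$. We call $Z$ {\em essential} if $\sigma_Z\subset\Sk(X)$.

\begin{lemma}\label{lem:base}
\begin{enumerate}
\item A stratum is essential if and only if it is not contained in the base locus of some positive power of $\cL$.
\item Let $Z_1,\ldots,Z_s$ be strata, with $s\geq 1$, none of which is contained in the base locus of $\cL^{\otimes m}$. Then there is an $m$-canonical form $\omega$ such that $\Sk(X,\omega)$ contains all the faces $\sigma_{Z_j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a global section $\omega$ of $\cL^{\otimes m}$ is non-zero on $Z$, then $\lambda(\omega)=0$ and $\sigma_Z\subset \Sk(X,\omega)$. Conversely, if $Z$ is essential, then $\sigma_Z\subset\Sk(X,\omega)$ for some $\omega$. When $e\lambda(\omega)$ is an integer, $t^{-e\lambda(\omega)}\omega^{\otimes e}$ is a global section of a power of $\cL$ that is non-zero on $Z$. For (2), the sections that vanish on $Z_j$ define a proper subspace of $H^0(\cX,\cL^{\otimes m})\otimes_R k$, and $k$ is infinite.
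\end{proof}

\subsection{The positive part of the logarithmic canonical divisor}
\sss Let $C$ be a curve of genus $g\geq 2$ with minimal $snc$-model $\cC$. A component of $\cC_k$ is {\em principal} if it has positive genus or meets the other components in at least three points. There is at least one such component. A {\em tail} is a chain $T_1,\ldots,T_s$ of non-principal components such that $T_1$ meets a principal component and $T_s$ meets only one other component. By minimality, $T_i^2\leq -2$ for all $i$.

According to \cite[Theorem 3.3.13(1)]{BN}, we obtain $\Sk(C)$ from $\Sk(\cC)$ by deleting the vertices in the tails and their adjacent edges. A {\em branch} of $\Sk(C)$ is the closure of a connected component of the complement of the principal vertices. It is a segment or a loop. Unless $\Sk(C)$ is a point, it is the union of its branches.

\sss \label{sss:blowup} Assume that $\Sk(C)$ is not a point. We blow up all the double points of $\cC_{k,\red}$ that correspond to edges of $\Sk(C)$, and we keep the notation $\cC$. The tails do not change, and the principal components are now disjoint. Let $L$ be a divisor with $\cO(L)\cong\omega_{\cC/R}(\cC_{k,\red})$. By adjunction,
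$$L\cdot E=2g(E)-2+\mathrm{val}(E)$$
for each component $E$, where $\mathrm{val}(E)$ is the valency of its vertex in $\Sk(\cC)$. A {\em fork} is a rational component of valency three that meets two tails, each consisting of a single $(-2)$-curve.

\begin{lemma}\label{lem:zariski}
There is a $\Q$-divisor $\Theta$ supported on the tails such that $P=L-\Theta$ has degree zero on the non-principal components and on the forks, and positive degree on all other components. The coefficient of $\Theta$ on each of the two tails of a fork is $1/2$.
\end{lemma}
\begin{proof}
For a tail $T_1,\ldots,T_s$, set $u_0=0$, $u_1=1$ and $u_{i+1}=-T_i^2u_i-u_{i-1}$. These integers are strictly increasing. Thus $r=u_{s+1}$ is at least $2$, with equality only for a single $(-2)$-curve. Give $T_i$ the coefficient $u_i/r$ in $\Theta$. Then $\Theta\cdot T_i=0$ for $i<s$ and $\Theta\cdot T_s=-1$, so that $P\cdot T_i=0$ for all $i$. The other non-principal components have valency two and meet no tail, so $P$ has degree zero on them as well.

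Let $E$ be principal, and let $a\geq 1$ be its valency in $\Sk(C)$. Then
$$P\cdot E=2g(E)-2+a+\sum\Big(1-\frac1r\Big),$$
where the sum runs over the tails that meet $E$. This is positive if $g(E)>0$. If $g(E)=0$, there are at least $3-a$ tails. So the right hand side is non-negative, and it vanishes precisely for a fork.
\end{proof}

The next lemma is the usual vanishing theorem of Kawamata--Viehweg type for fibered surfaces. We include its proof, which is valid in all characteristics.

\begin{lemma}\label{lem:vanishing}
Let $H$ be a divisor on $\cC$, and let $\Delta$ be a $\Q$-divisor supported on $\cC_k$ with coefficients in $[0,1)$. Suppose that $H-\Delta$ has non-negative degree on all components of $\cC_k$ and positive degree on at least one. Then $H^1(\cC,\omega_{\cC/R}(H))=0$.
\end{lemma}
\begin{proof}
By Nakayama's lemma and duality, it suffices to prove that $\cO(-H)$ has no non-zero section on $\cC_k$. Suppose that $s$ is one. Write $\cC_k=F_1+F_2$ with $F_1$ and $F_2$ effective and $F_1$ maximal such that $s|_{F_1}=0$. Then $F_2\neq 0$. For each component $E$ of $F_2$, the section $s$ induces a non-zero section of $\cO(-H-F_1)|_E$, so that $F_2\cdot E\geq H\cdot E$. Write $F_2-\Delta=G^+-G^-$, with $G^+$ and $G^-$ effective and without common components. The support of $G^+$ is that of $F_2$, whence
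$$(G^+)^2\geq G^+\cdot(F_2-\Delta)\geq G^+\cdot (H-\Delta)\geq 0.$$
By Zariski's lemma, $G^+$ is a positive multiple of $\cC_k$. But then $(G^+)^2=0$ and $G^+\cdot(H-\Delta)>0$, a contradiction.
\end{proof}

\subsection{Forms with prescribed skeleton}
\begin{theorem}\label{thm:curves}
Let $C$ be a curve over $K$ of genus $g\geq 1$, and let $m\geq 2$.
\begin{enumerate}
\item The essential skeleton $\Sk(C)$ is the union of the skeleta $\Sk(C,\omega)$ of the $m$-canonical forms $\omega$. More precisely, if $g\geq 2$, then every branch of $\Sk(C)$ is equal to such a skeleton.
\item If $m$ is even, there is an $m$-canonical form $\omega$ with $\Sk(C,\omega)=\Sk(C)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $g=1$, then all Kontsevich--Soibelman skeleta coincide. If $\Sk(C)$ is a point, then any $m$-canonical form will do. So we may place ourselves in the situation of \eqref{sss:blowup}.

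Fix a branch. Its non-principal vertices correspond to a non-empty chain $\Gamma$ of rational curves. Let $E'$ and $E''$ be the principal components at its ends, which may be equal, and let $D'$ be the reduced divisor supported on $\Gamma\cup E'\cup E''$. A fork has valency one in $\Sk(C)$. If both ends were forks, then $P$ would have degree zero on all components, whereas $P\cdot\cC_k=2g-2>0$. So we can assume that $E''$ is not a fork.

If $m$ is odd and $E'$ is a fork of multiplicity $N$, we set $\lambda=1/N$. In all other cases we set $\lambda=0$. The two tails of such a fork have multiplicity $N/2$. Applying the relation $\cC_k\cdot E=0$ to $E'$ and then to the successive components of $\Gamma$, we see that $N$ divides all the multiplicities along $D'$. Thus, in every case, $\lambda\cC_k$ has integer coefficients along $D'$. Define
$$G=(m-1)\Theta+\lambda\cC_k,\qquad H=(m-1)L-\lfloor G\rfloor,\qquad \Delta=\{G\}.$$
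Then $H-\Delta=(m-1)P-\lambda\cC_k$, and $\Delta$ contains no component of $D'$. It follows that $H$ has degree zero on each component of $\Gamma$. It has positive degree on $E'$ and $E''$: for an end that is not a fork this follows from Lemma \ref{lem:zariski}, and for a fork it holds because the coefficient of $\Delta$ on its tails is
$$\Big\{\frac{m-1}{2}+\frac{\lambda N}{2}\Big\}=\frac12.$$

The line bundle $\omega_{D'}(H)$ has degree zero on each component of $\Gamma$, so it has a nowhere vanishing section on $\Gamma$. This section extends to $D'$, because $H^1(E,\omega_E(H))=0$ for $E=E',E''$. By Lemma \ref{lem:vanishing}, it extends further to a global section $\omega$ of
$$\omega_{\cC/R}(H+D')=\cO\big(mL-(\cC_{k,\red}-D')-\lfloor G\rfloor\big).$$
View $\omega$ as an $m$-canonical form, and use the notation of \eqref{sss:KS}. For a component $E_i$ outside $D'$, we have $\nu_i\geq 1+\lfloor\lambda N_i\rfloor>\lambda N_i$. Since the section $\omega$ has no zeros on $\Gamma$, we have $\nu_i=\lambda N_i$ for the components of $D'$, and the closure of $\dv_C(\omega)$ avoids the double points of $D'$. Hence $\Sk(C,\omega)$ is the given branch. This proves (1).

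If $m$ is even, then $\lambda=0$ for every branch. So no essential stratum lies in the base locus of $\cO(mL)$, and (2) follows from Lemma \ref{lem:base}.
\end{proof}

\begin{example}\label{ex:odd}
Part (1) fails for $m=1$: if $\cC_k$ is reduced, then canonical forms miss the interiors of the bridges \cite[Theorem 3.4.6]{BN}.

Part (2) fails for every odd $m$. Take a configuration of Kodaira type $I_1^*$, and attach an elliptic curve of multiplicity one to one of its four end components. In residue characteristic zero, this is the special fiber of a curve $C$ of genus two, by \cite{Wi}. It contains a fork $E$. Suppose that $\Sk(C,\omega)=\Sk(C)$ for an $m$-canonical form $\omega$. The elliptic component is essential, so $\lambda(\omega)$ is an integer, which we may take to be zero. Then $\omega$ is a section of $\cO(mL)$ that is non-zero on $E$. On each of the two tails $T$ of $E$ we have $mL\cdot T=-m$, so that $\omega$ vanishes along $T$ to order at least $(m+1)/2$. This gives $m=mL\cdot E\geq m+1$, which is absurd.
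\end{example}

\section{Residues along minimal strata}\label{sec:residues}
\subsection{Reduction to a minimal $dlt$-model}
\sss From now on $k$ has characteristic zero, so that $R=k[[t]]$. We assume that $X$ has a good minimal model over an algebraic closure of $K$, and we fix an $snc$-model $\cX$. Base loci commute with extension of $k$, so we may assume that $k$ is uncountable.

A stratum of a $dlt$ pair $(\cY,\Delta)$ is an irreducible component $Z$ of an intersection of components of $\lfloor\Delta\rfloor$. It is normal, and the pair has strict normal crossings at its generic point. Adjunction defines a $dlt$ pair $(Z,\Delta_Z)$, which is $klt$ if $Z$ is minimal. A section of $\cO(m(K_{\cY}+\Delta))$ has a Poincar\'e residue along $Z$. This is a rational $m$-canonical form on $Z$, well defined up to the sign $(-1)^m$. See \cite[4.16--4.19]{Ko13}.

\begin{prop}\label{prop:reduction}
Let $m\geq 1$. There exist a smooth affine $k$-curve $U$, a point $0\in U$, a contraction $\cY\to U$ with reduced fiber $D$ over $0$, and an injective dimension-preserving map $Z\mapsto Z'$ from the essential strata of $\cX$ to the strata of $(\cY,D)$, such that:
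\begin{enumerate}
\item the pair $(\cY,D)$ is $dlt$, and $L=K_{\cY}+D$ is semi-ample over $U$;
\item if some global section of $\cO(mL)$ has non-zero residue along $Z'$, then $Z$ is not contained in the base locus of $\cL^{\otimes m}$.
\end{enumerate}
\end{prop}
\begin{proof}
We first approximate $\cX$ by a family over a curve, as in \cite{NX}. For each essential stratum, choose a section of a power of $\cL$ that is non-zero on it. The model $\cX$, the Cartier divisors $E_i$, the relation $\dv(t)=\sum N_iE_i$ and these sections descend to a flat projective local complete intersection over a finitely generated $k[t]$-subalgebra $A$ of $R$. We can assume that, for some non-zero $a\in A$, the geometric fibers over $A[1/a]$ are smooth and connected and have good minimal models.

Choose an integer $N$ larger than the valuation of $a$, such that $t^{N-1}$ kills the torsion in $H^1(\cX,\cL^{\otimes m})$. By Greenberg's theorem \cite{Gr}, there are an affine \'etale neighborhood $(U,0)$ of the origin in $\Spec k[t]$ and a $k[t]$-morphism $A\to\cO(U)$ that agrees with $A\to R$ modulo $t^N$. It does not kill $a$. Let $\cX'\to U$ be the resulting family, and shrink $U$ so that $t$ and $a$ are invertible away from $0$. The components $E_i$ are smooth Cartier divisors in $\cX'$. Hence $\cX'$ is smooth over $k$, and its reduced fiber $D'$ over $0$ has strict normal crossings. The line bundles $\cL$ and $\cL'=\cO(K_{\cX'}+D')$ agree modulo $t^N$, and no essential stratum lies in the stable base locus of $\cL'$.

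A section of $(\cL')^{\otimes m}$ gives a section of $\cL^{\otimes m}$ modulo $t^N$. The obstruction to lifting its reduction modulo $t$ to $\cX$ is $t^{N-1}$ times a torsion class in $H^1(\cX,\cL^{\otimes m})$, so it vanishes. Thus a stratum that is not in the base locus of $(\cL')^{\otimes m}$ is not in the base locus of $\cL^{\otimes m}$.

For small $\varepsilon>0$, the pair $(\cX',D'-\varepsilon\,\dv(t))$ is $klt$, and its very general fiber over $U$ has a good minimal model. By \cite[Theorem 2.12 and Corollary 2.9]{HX}, a minimal model program over $U$ terminates with a good minimal model $\cY$. This is also a $(K_{\cX'}+D')$-program, so $(\cY,D)$ is $dlt$. It preserves the sections of multiples of $K_{\cX'}+D'$, and it is an isomorphism away from the stable base locus. We take for $Z'$ the strict transform of $Z$.
\end{proof}

\subsection{Sources}
We will use Koll\'ar's results in the following form.

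\begin{theorem}[Koll\'ar]\label{thm:kollar}
For $i=1,2$, let $(\cY_i,\Delta_i)$ be a $dlt$ pair with a contraction $f_i:\cY_i\to S$. Let $m$ be even, and let $\theta_i$ be a rational $m$-canonical form with $\dv(\theta_i)+m\Delta_i=0$. Assume that $\theta_1$ and $\theta_2$ correspond under a birational map $\cY_1\dashrightarrow\cY_2$ over $S$. Let $s$ be a point of $S$, not necessarily closed, and let $Z_i$ be minimal among the strata of $\cY_i$ whose image contains $s$.
\begin{enumerate}
\item The strata $Z_1$ and $Z_2$ have the same image $W$, and $W$ is normal at $s$.
\item Let $\Omega$ be an algebraic extension of $k(W)$, and let $F_i$ be an irreducible component of $Z_i\times_W\Spec\Omega$. There is a birational map $F_1\dashrightarrow F_2$ over $\Omega$ under which the residues of $\theta_1$ and $\theta_2$ correspond.
\end{enumerate}
\end{theorem}

In (2), we regard the residues as relative forms by means of a fixed rational top form on $W$. When the birational map is the identity, the equality of the images is \cite[Theorem 4.40]{Ko13} and normality is \cite[Theorem 6.3.11]{Fu17}. Part (2) is then \cite[Proposition 14]{Ko16}, applied after an \'etale base change of $S$. The general case follows as in the proof of the uniqueness of sources \cite[Theorem 4.45]{Ko13}: on a common log resolution, a stratum that is minimal over $s$ maps birationally onto a minimal stratum of each $\cY_i$, compatibly with residues.

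\subsection{The extension theorem}
\sss \label{sss:setup} Let $(\cY,D)$ and $L$ be as in Proposition \ref{prop:reduction}. There is a contraction $f:\cY\to S$ over $U$ with $L\sim_{\Q}f^*A$, where $A$ is ample over $U$. We fix a minimal stratum $Z$ of $(\cY,D)$, and we set $W=f(Z)$. By Theorem \ref{thm:kollar}, $W$ is a normal projective variety. We denote by $\cF_m$ the image of $f_*\cO(mL)$ under the residue map along $Z$. It is a coherent sheaf on $W$.

\sss \label{sss:cover} We describe $\cF_m$ near a closed point $w$ of $W$. Let $r=r(w)$ be the least positive integer such that $\cO(rL)$ is trivial over a neighborhood of $w$, and replace $S$ by such a neighborhood. Let $\wti{\cY}\to\cY$ be the corresponding index one cover, with group $\mu_r$, and let $\wti{D}$ be the preimage of $D$. The cover is \'etale wherever $L$ is Cartier, and $(\wti{\cY},\wti{D})$ is $dlt$. The sheaf $\cO(K_{\wti{\cY}}+\wti{D})$ has a generator $\sigma$ on which $\mu_r$ acts by a faithful character $\chi$.

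Let $\wti{\cY}\to\wti{S}\to S$ be the Stein factorization. Then
$$\cO_{\wti{S}}=\bigoplus_{j=0}^{r-1}f_*\cO(jL)\,\sigma^{-j},\qquad f_*\cO(mL)=(\cO_{\wti{S}}\,\sigma^m)^{\mu_r}.$$
For $0<j<r$, the $r$-th power of an element of the $j$-th summand vanishes at $w$, by minimality of $r$. So there is only one point $\wti{w}$ of $\wti{S}$ above $w$.

The components $\wti{Z}$ of the preimage of $Z$ are minimal strata whose images contain $\wti{w}$. By Theorem \ref{thm:kollar}, they have a common image $\wti{W}$, which is normal after shrinking $S$. It is stable under $\mu_r$, so it is the full preimage of $W$. A section $\varphi\sigma^m$ of $f_*\cO(mL)$ has residue zero along $Z$ if and only if $\varphi$ vanishes on $\wti{W}$. As taking invariants is exact, we find
\begin{equation}\label{eq:local}
\cF_m\cong(\cO_{\wti{W}}\,\sigma^m)^{\mu_r}.
\end{equation}
In particular, a section of $f_*\cO(mL)$ with non-zero residue generates $\cO(mL)$ over a neighborhood of the generic point of $W$.

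The divisor $\Delta_{\wti{Z}}$ is integral and $(\wti{Z},\Delta_{\wti{Z}})$ is $klt$, so $\Delta_{\wti{Z}}=0$. By the Hurwitz formula, the coefficients of $\Delta_Z$ are therefore {\em standard}, that is, of the form $1-1/e$ with $e$ a positive integer.

\begin{prop}\label{prop:extension}
\begin{enumerate}
\item For all $m\geq 2$, the residue map
$$H^0(\cY,\cO(mL))\to H^0(W,\cF_m)$$
is surjective.
\item Let $\ell$ be an even integer and let $\theta$ be a non-zero rational section of $\cF_\ell$. There is an ample $\Q$-divisor $A_W$ on $W$ such that
\begin{equation}\label{eq:AW}
\dv_Z(\theta)+\ell\Delta_Z=\ell f^*A_W,
\end{equation}
and $\cF_m=\cO_W(\lfloor mA_W\rfloor)\,\theta^{m/\ell}$ for all positive multiples $m$ of $\ell$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $g:\cY'\to\cY$ be a log resolution that dominates the blow-up of $Z$, and write $g^*L=K_{\cY'}+\Delta'$ and $h=f\circ g$. Let $T$ be the sum of the components of $\Delta'$ of coefficient one, and let $T_W\neq 0$ be the sum of those with image $W$. Set
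$$M=\lceil mg^*L-\Delta'\rceil+T-T_W.$$
The divisor $M+T_W-\lfloor mg^*L\rfloor$ is effective and $g$-exceptional, and it contains no component of $T$. So $h_*\cO(M)$ consists of the sections of $f_*\cO(mL)$ whose pullback vanishes along $T_W$. In the notation of \eqref{sss:cover}, these are the sections $\varphi\sigma^m$ such that $\varphi$ vanishes on $\wti{W}$. Hence $h_*\cO(M)$ is the kernel of $f_*\cO(mL)\to\cF_m$.

On the other hand,
$$M\sim_{\Q}K_{\cY'}+\big(T-T_W+\{-(m-1)g^*L\}\big)+(m-1)h^*A.$$
The term in parentheses has strict normal crossings support and coefficients in $[0,1]$, and $(m-1)A$ is ample over the affine curve $U$. For a divisor of this form, the vanishing theorem of Ambro and Fujino \cite[Theorem 6.3(ii)]{Fu11} gives $H^1(S,h_*\cO(M))=0$.

(2) For sufficiently divisible $j$, the sheaf $\cF_{j\ell}$ is the restriction to $W$ of an ample line bundle on $S$ whose pullback is $\cO(j\ell L)$. We let $j\ell A_W$ be the divisor of its rational section $\theta^j$. Then \eqref{eq:AW} follows by adjunction. Let $\varphi\in k(W)^\times$, and write $\varphi\theta^{m/\ell}=\psi\sigma^m$ locally, with $\psi\in k(\wti{W})$. By \eqref{eq:local}, this is a section of $\cF_m$ if and only if $\psi$ is regular. Since $\wti{W}$ is normal, this holds if and only if $\psi^j$ is regular, that is, if and only if $\dv(\varphi)+mA_W\geq 0$.
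\end{proof}

\section{The degree needed for a face}\label{sec:faces}
\subsection{The index at the generic point}
\sss We keep the notation of \eqref{sss:setup}. By Proposition \ref{prop:extension}, our task is to find a small $m\geq 2$ with $H^0(W,\cF_m)\neq 0$. We start with the weaker property $\cF_m\neq 0$.

\begin{lemma}\label{lem:index}
There is a positive integer $r$ with the following properties. The sheaf $\cF_m$ is non-zero for all positive multiples $m$ of $r$. Moreover, over an algebraic closure of $k(W)$, there is a projective $klt$ variety $F$ of dimension $\dim Z-\dim W$ with $K_F\sim 0$, and a birational self-map of $F$ that acts on $H^0(F,2K_F)$ by the square of a primitive $r$-th root of unity.

In particular, $\cF_2\neq 0$ if $\dim Z=\dim W$, and $\cF_{12}\neq 0$ if $\dim Z=\dim W+1$.
\end{lemma}
\begin{proof}
Choose $w\in W$ such that $r=r(w)$ is minimal. The first property is clear. All points of $W$ near $w$ have the same index $r$, so each has a single preimage in $\wti{W}$. Hence $\mu_r$ acts trivially on $\wti{W}$, and $k(\wti{W})=k(W)$.

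Let $F$ be a component of the geometric generic fiber of $\wti{Z}\to\wti{W}$, and let $\gamma$ generate $\mu_r$. Then $\gamma$ maps $F$ to a component of the geometric generic fiber of $\gamma\wti{Z}\to \wti{W}$, and it multiplies $\sigma^2$ by $\chi(\gamma)^2$. Theorem \ref{thm:kollar}(2) maps this component back to $F$ and preserves the residue of $\sigma^2$. The composition is the required self-map.

If $F$ is a point, we get $\chi(\gamma)^2=1$. If $F$ is a curve, it is elliptic, and its automorphisms act on $H^0(F,2K_F)$ with order at most three. In that case $\chi(\gamma)^{12}=1$.
\end{proof}

\subsection{Faces of codimension at most one}
\begin{lemma}\label{lem:small}
If $\dim Z=0$, then $\cO(2L)$ has a global section with non-zero residue along $Z$. If $\dim Z=1$, the same holds for $\cO(12L)$.
\end{lemma}
\begin{proof}
If $W$ is a point, this follows from Lemma \ref{lem:index} and Proposition \ref{prop:extension}(1). Otherwise $Z\to W$ is a finite morphism of smooth curves, and $\cF_2$ has a non-zero rational section $\theta$. Let $\eta$ be a non-zero rational $1$-form on $W$. By Theorem \ref{thm:kollar}(2), the function $\theta/f^*\eta^2$ takes the same value at all points of the geometric generic fiber of $Z\to W$. So it lies in $k(W)$, and we can take $\theta=f^*\eta^2$.

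Write $A_W=\dv(\eta)+B$. If a point $Q$ of $Z$ lies over $P$ with ramification index $e$, then \eqref{eq:AW} gives
$$1-\mathrm{coeff}_PB=(1-\mathrm{coeff}_Q\Delta_Z)/e.$$
Thus $B$ has standard coefficients, and $\deg(K_W+B)>0$. By Proposition \ref{prop:extension}, it remains to see that $\lfloor 12(K_W+B)\rfloor$ has a non-zero section.

This is clear if $W$ has positive genus. If $W$ is rational, write $B=\sum(1-1/e_i)P_i$ with $2\leq e_1\leq e_2\leq\cdots$. We need $\sum\lfloor 12(1-1/e_i)\rfloor\geq 24$. Each term is at least $6$, which settles the case of four or more points. Otherwise there are three points, and $(e_1,e_2,e_3)$ is termwise at least $(2,3,7)$, $(2,4,5)$ or $(3,3,4)$. The sums for these triples are $6+8+10$, $6+9+9$ and $8+8+9$.
\end{proof}

\begin{theorem}\label{thm:small}
Assume that $k$ has characteristic zero. Let $X$ be a $K$-variety of dimension $n$ that has a good minimal model, and give $\Sk(X)$ the faces defined by any $snc$-model.
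\begin{enumerate}
\item If $\Sk(X)$ has dimension $n$, there is a $2$-canonical form $\omega$ such that $\Sk(X,\omega)$ contains all the faces of $\Sk(X)$ of dimension $n$.
\item If $\Sk(X)$ has dimension at least $n-1$, there is a $12$-canonical form $\omega$ such that $\Sk(X,\omega)$ contains all the faces of $\Sk(X)$ of dimension at least $n-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:reduction} with $m=2$ and $m=12$, respectively. Every stratum of $(\cY,D)$ contains a minimal stratum, and a section with non-zero residue along the latter has non-zero residue along the former. So the result follows from Lemmas \ref{lem:small} and \ref{lem:base}.
\end{proof}

\begin{theorem}\label{thm:surfaces}
Assume that $k$ has characteristic zero, and let $X$ be a surface over $K$ of non-negative Kodaira dimension. Then $\Sk(X)=\Sk(X,\omega)$ for some $12$-canonical form $\omega$.
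\end{theorem}
\begin{proof}
The surface $X$ has a good minimal model. By the theorem of Castelnuovo and Enriques, it has a $12$-canonical form, which settles the case where $\Sk(X)$ is a point. Otherwise, at least two components of $\cX_k$ are essential. Apply Proposition \ref{prop:reduction} with $m=12$. The divisor $D$ is connected and has at least two components, so its minimal strata have dimension at most one. By Lemma \ref{lem:small}, no essential stratum lies in the base locus of $\cL^{\otimes 12}$, and we conclude by Lemma \ref{lem:base}.
\end{proof}

\begin{example}
The degree $2$ in Theorem \ref{thm:small} cannot be replaced by an odd number, by Example \ref{ex:odd}. The degree $12$ in Theorems \ref{thm:small} and \ref{thm:surfaces} can only be replaced by its multiples.

Indeed, let $d\in\{3,4\}$, let $E$ be the Tate curve $\mathbb{G}_m/t^{3d\Z}$, and let $E'$ be an elliptic curve over $k$ with a group automorphism of order $d$. Let $\Z/d\Z$ act on $E\times E'$ by translation by $t^3$ on the first factor and by this automorphism on the second, and let $X$ be the quotient. The action is free on the product of $E'$ with the minimal regular model of $E$. The quotient of this product is an $snc$-model of $X$ whose special fiber is a cycle of three surfaces and on which $\cL^{\otimes d}$ is trivial. So $\Sk(X)$ is a circle, while $X$ has no $m$-canonical forms unless $d$ divides $m$.
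\end{example}

\subsection{Faces of arbitrary codimension}
\sss The following bound is classical for $c\leq 1$, and it is due to Jiang and Liu \cite{JL} for $c=2$. The general case is \cite[Theorem 6.1]{OAa}; see also \cite[Corollary 1.5(i)]{HLS}.

\begin{theorem}\label{thm:characters}
For all $c\geq 0$ and $\ell\geq 1$ there is a positive integer $b(c,\ell)$ with the following property. Let $(F,\Delta)$ be a projective $klt$ pair of dimension at most $c$ over an algebraically closed field of characteristic zero, and let $\theta$ be a rational $\ell$-canonical form with $\dv(\theta)+\ell\Delta=0$. If a birational self-map of $F$ multiplies $\theta$ by a constant $\zeta$, then $\zeta^{b(c,\ell)}=1$.
\end{theorem}

\sss \label{sss:mu} In the situation of \eqref{sss:setup}, assume that $\dim Z\leq c$ and $\dim W\geq 1$. Set $\ell=2b(c,2)$. By Lemma \ref{lem:index}, the sheaf $\cF_\ell$ has a non-zero rational section $\theta$. For a prime divisor $P$ on a birational model of $W$, we define
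$$\mu(P)=\min_E\frac{1+\ord_E(\theta)/\ell}{e(E/P)}.$$
Here $E$ runs through the prime divisors over $Z$ such that $\ord_E$ restricts to a positive multiple $e(E/P)\,\ord_P$ on $k(W)$. By \eqref{eq:AW}, we have $\mu(P)=\ord_P(A_W)+\tau(P)$, where $\tau(P)>0$ is the log canonical threshold of the pullback of $P$ with respect to $(Z,\Delta_Z)$, over the generic point of $P$. In particular, the minimum exists and is rational.

\sss \label{sss:galois} The fibers of $Z\to W$ need not be connected. Let $W_1\to W$ be a Galois cover over which the components of the generic fiber become geometrically irreducible, and let $Z_1$ be a component of $Z\times_WW_1$ that dominates $W_1$. Define $\mu_1$ for $Z_1\to W_1$ and the pullback of $\theta$ in the same way as $\mu$.

An element $\gamma$ of the Galois group acts on $Z\times_WW_1$ and preserves $\theta$. Composing with the map from Theorem \ref{thm:kollar}(2), we obtain a birational self-map $\gamma'$ of $Z_1$ that lies over $\gamma$ and preserves $\theta$. So $\mu_1$ is Galois invariant. Under a finite extension of function fields, the quantity $1+\ord_E(\theta)/\ell$ is multiplied by the ramification index. It follows that
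\begin{equation}\label{eq:ram}
\mu_1(P_1)=e(P_1/P)\,\mu(P)
\end{equation}
for every prime divisor $P_1$ above $P$.

The next lemma adapts the inertia argument of Fujino and Mori \cite[\S3]{FM}, in the version with residues that is used in \cite{OAb,HLS}, to the disconnected fibration $Z\to W$.

\begin{lemma}\label{lem:denominator}
Set $q=\ell\, b(c,\ell)$. Then $q\mu(P)$ is an integer for every $P$.
\end{lemma}
\begin{proof}
Choose $W_1$ and $P_1$ such that $\nu=\ell e\mu(P)$ is an integer, where $e=e(P_1/P)$. Let $\gamma$ generate the inertia group of $P_1$. Choose a uniformizer $u$ at $P_1$ with $\gamma^*u=\zeta u$, where $\zeta$ is a primitive $e$-th root of unity. The form $\theta_0=u^{-\nu}\theta$ satisfies $(\gamma')^*\theta_0=\zeta^{-\nu}\theta_0$. By \eqref{eq:ram}, the minimum defining $\mu_1(P_1)$ becomes zero when we replace $\theta$ by $\theta_0$.

We work over a small $\gamma$-stable neighborhood $V$ of the generic point of $P_1$, in a smooth model of $W_1$. Take a smooth model of $Z_1$, projective over $V$, on which $\dv(\theta_0)$ and the fiber over $P_1$ together have strict normal crossings. Let $\Delta$ be the sum of the reduced fiber over $P_1$ and the positive part of the horizontal part of $-\dv(\theta_0)/\ell$. Then $G=\dv(\theta_0)/\ell+\Delta$ is effective and omits a component of the fiber over $P_1$. Its horizontal part is exceptional over the generic fiber of $Z_1$, which is a $klt$ Calabi--Yau pair.

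As in the proof of Proposition \ref{prop:reduction}, a minimal model program over $V$ leads to a good minimal $dlt$-model $p:(N,\Delta_N)\to V$. It only contracts components of $G$. On $N$, the transform of $G$ is semi-ample over $V$ and has Iitaka dimension zero on the generic fiber. After shrinking $V$, it is therefore a multiple of $p^*P_1$. It omits a component, so it is zero. Thus $\dv(\theta_0)+\ell\Delta_N=0$.

Now apply Theorem \ref{thm:kollar} to the birational map $\gamma'$ from $(N,\gamma\circ p,\zeta^{-\nu}\theta_0)$ to $(N,p,\theta_0)$, at the generic point of $P_1$, using the same minimal stratum on both sides. Since $\gamma$ acts trivially on $P_1$, we obtain a birational self-map of a component $F$ of the geometric generic fiber of this stratum over $P_1$, which multiplies the residue of $\theta_0$ by $\zeta^{-\nu}$. The pair $(F,\Delta_F)$ is $klt$ of dimension at most $c$, and the residue trivializes $\ell(K_F+\Delta_F)$. By Theorem \ref{thm:characters}, $e$ divides $\nu\, b(c,\ell)=eq\mu(P)$.
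\end{proof}

\begin{theorem}\label{thm:general}
For every $c\geq 0$ there is a positive integer $m_c$ with the following property. Assume that $k$ has characteristic zero, and let $X$ be a $K$-variety of any dimension $n$ that has a good minimal model. If $\Sk(X)$ has dimension at least $n-c$, then there is an $m_c$-canonical form $\omega$ such that $\Sk(X,\omega)$ contains all the faces of $\Sk(X)$ of dimension at least $n-c$.
\end{theorem}
\begin{proof}
As in the proof of Theorem \ref{thm:small}, it suffices to find $m\geq 2$, depending only on $c$, such that $H^0(W,\cF_m)\neq 0$ whenever $\dim Z\leq c$. If $W$ is a point, any multiple of $2b(c,2)$ will do. So we can use the notation of \eqref{sss:mu}. Fix a rational top form on $W$ to define canonical divisors. For each normal projective birational model $\pi:V\to W$, set
$$B_V=\sum_P(1-\tau(P))P,\qquad M_V=\sum_P(\mu(P)-1)P-K_V,$$
where $P$ runs through the prime divisors on $V$. Then $K_V+B_V+M_V=\pi^*A_W$, and $qM_V$ is integral by Lemma \ref{lem:denominator}.

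Choose $W_1$ as in \eqref{sss:galois}. The divisors defined by $\mu_1$ in the same way form the moduli part of the $klt$-trivial fibration $(Z_1,-\dv(\theta)/\ell)\to W_1$. By \cite[Theorem 0.2]{Am}, there is a projective model $V_1$ of $W_1$ on which this moduli part is nef, and from which it is obtained by pullback on all higher models. We can take $V_1$ to be Galois equivariant. By \eqref{eq:ram} and the Hurwitz formula, the moduli part on $V_1$ is the pullback of the divisor $M$ on the quotient of $V_1$, and this divisor determines $M_V$ by pullback on all higher models. So $M_V$ is nef for every sufficiently high smooth $V$.

For a prime divisor $P$ on $W$ we have $0<\tau(P)\leq 1$. The coefficients of $\Delta_Z$ are standard and those of $f^*P$ are integers. By the ascending chain condition for log canonical thresholds \cite[Theorem 1.1]{HMX}, the coefficients of $B_W$ lie in a set $\Phi\subset[0,1]$ that satisfies the descending chain condition and depends only on $c$.

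Take for $V$ a sufficiently high log resolution of $(W,B_W)$, and let $\Gamma$ be the sum of the strict transform of $B_W$ and the reduced exceptional divisor. Then $(V,\Gamma)$ is log canonical with coefficients in $\Phi\cup\{1\}$, the divisor $qM_V$ is nef and Cartier, and $K_V+\Gamma+M_V\geq\pi^*A_W$ is big. Under these hypotheses, the theorem of Birkar and Zhang \cite[Theorem 1.3]{BZ} states that $\lfloor m(K_V+\Gamma+M_V)\rfloor$ defines a birational map for all multiples $m$ of an integer that depends only on $\dim V$, $q$ and $\Phi$. Pushing forward to $W$, we get $H^0(W,\lfloor mA_W\rfloor)\neq 0$. Since $\dim V\leq c$, we can choose $m$ to depend only on $c$ and to be divisible by $\ell$. Proposition \ref{prop:extension}(2) now gives $H^0(W,\cF_m)\neq 0$.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Am04]{Am}
F.~Ambro. Shokurov's boundary property. {\em J. Differential Geom.}, 67(2):229--255, 2004.

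\bibitem[BN15]{BN}
M.~Baker and J.~Nicaise. Weight functions on Berkovich curves. arXiv:1506.01263, 2015.

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon and J.~M\textsuperscript{c}Kernan. Existence of minimal models for varieties of log general type. {\em J. Amer. Math. Soc.}, 23(2):405--468, 2010.

\bibitem[BZ16]{BZ}
C.~Birkar and D.-Q.~Zhang. Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs. {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 123:283--331, 2016.

\bibitem[FFMP22]{FFMP}
F.~Figueroa, S.~Filipazzi, J.~Moraga and J.~Peng. Complements and coregularity of Fano varieties. arXiv:2211.09187, 2022.

\bibitem[FMM25]{FMM}
S.~Filipazzi, M.~Mauri and J.~Moraga. Index of coregularity zero log Calabi--Yau pairs. {\em Algebra \& Number Theory}, 19, 2025.

\bibitem[Fu01]{Fu01}
O.~Fujino. The indices of log canonical singularities. {\em Amer. J. Math.}, 123(2):229--253, 2001.

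\bibitem[Fu11]{Fu11}
O.~Fujino. Fundamental theorems for the log minimal model program. {\em Publ. Res. Inst. Math. Sci.}, 47(3):727--789, 2011.

\bibitem[Fu17]{Fu17}
O.~Fujino. {\em Foundations of the minimal model program}. Volume 35 of {\em MSJ Memoirs}, 2017.

\bibitem[FM00]{FM}
O.~Fujino and S.~Mori. A canonical bundle formula. {\em J. Differential Geom.}, 56(1):167--188, 2000.

\bibitem[Gr66]{Gr}
M.~Greenberg. Rational points in Henselian discrete valuation rings. {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 31:59--64, 1966.

\bibitem[HMX14]{HMX}
C.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu. ACC for log canonical thresholds. {\em Ann. of Math.}, 180(2):523--571, 2014.

\bibitem[HX13]{HX}
C.~Hacon and C.~Xu. Existence of log canonical closures. {\em Invent. Math.}, 192(1):161--195, 2013.

\bibitem[HLS26]{HLS}
Z.~Hu, K.~Liu and Y.~Shen. Uniform indices and effective Iitaka fibrations. Preprint, arXiv:2612.25064, 2026.

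\bibitem[JL21]{JL}
C.~Jiang and H.~Liu. Boundedness of log pluricanonical representations of log Calabi--Yau pairs in dimension 2. {\em Algebra \& Number Theory}, 15, 2021.

\bibitem[KMW23]{KMW}
E.~Kaya, M.~Maex and A.~Waeterschoot. Jumps of Jacobians via orthogonal canonical forms. arXiv:2308.10241, 2023.

\bibitem[Ko11]{Ko16}
J.~Koll\'ar. Sources of log canonical centers. In {\em Minimal models and extremal rays (Kyoto, 2011)}; arXiv:1107.2863.

\bibitem[Ko13]{Ko13}
J.~Koll\'ar. {\em Singularities of the minimal model program}. Volume 200 of {\em Cambridge Tracts in Mathematics}, 2013.

\bibitem[MN15]{MN}
M.~Musta\c{t}\u{a} and J.~Nicaise. Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton. {\em Alg. Geom.}, 2(3):365--404, 2015. Numbering as in arXiv:1212.6328.

\bibitem[NX16]{NX}
J.~Nicaise and C.~Xu. The essential skeleton of a degeneration of algebraic varieties. {\em Amer. J. Math.}, 138(6):1645--1667, 2016.

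\bibitem[OA26a]{OAa}
OpenAI. Uniform indices for semi-log-canonical log Calabi--Yau pairs. Preprint, github.com/openai/math, October 2026.

\bibitem[OA26b]{OAb}
OpenAI. Uniform log Iitaka fibrations and bounded moduli denominators. Preprint, github.com/openai/math, October 2026.

\bibitem[Wi74]{Wi}
G.~Winters. On the existence of certain families of curves. {\em Amer. J. Math.}, 96:215--228, 1974.

\end{thebibliography}
\end{document}
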